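\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand\EE{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\cF{\mathcal F}
\newcommand\cP{\mathcal P}
\newcommand\ii{\mathrm i}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Open-loop equilibria in large population games]{Existence and non-existence of open-loop Nash equilibria in large population games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether a stochastic differential game with many players, mean field interaction and non-degenerate noise has an exact open-loop Nash equilibrium when the costs are not convex in the state.
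The maximum principle singles out one candidate, and limit theorems usually assume that it is an equilibrium.
We prove that it is one for all large $N$ whenever the master equation has a classical solution with bounded derivatives.
This covers smooth Lasry--Lions monotone games on the torus in any dimension, with or without common noise.
Without such a condition the answer is negative.
In every dimension we construct a smooth Lipschitz terminal cost for which the game with quadratic control cost has no open-loop equilibrium, for any large $N$ and any initial condition.
\end{abstract}

\maketitle

\section{Introduction}

Limit theorems for exact open-loop Nash equilibria commonly start from the hypothesis that the $N$-player game has such an equilibrium.
This article examines that hypothesis.
We begin with the game.
Fix a dimension $d\ge1$, a horizon $T>0$ and a constant $\sigma_0\ge0$.
Let $(\Omega,\cF,\mathbb F,\PP)$ be any filtered probability space that satisfies the usual conditions and carries independent $d$-dimensional $\mathbb F$-Brownian motions $W^0,\dots,W^N$.
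The initial states $X_0^1,\dots,X_0^N$ are arbitrary square integrable, $\cF_0$-measurable random variables.
Player $i$ picks a control in
\[
\mathcal A:=\Big\{\alpha:[0,T]\times\Omega\to\RR^d \text{ progressive, with } \EE\int_0^T|\alpha_t|^2dt<\infty\Big\},
\]
and her state follows
\[
dX^i_t=\alpha^i_t\,dt+dW^i_t+\sigma_0\,dW^0_t .
\]
She minimizes
\[
J^i(\alpha^i;\underline\alpha^{-i}):=\EE\bigg[\int_0^TL(X^i_t,\alpha^i_t,m^i_t)\,dt+G(X^i_T,m^i_T)\bigg],
\qquad m^i_t:=\frac1{N-1}\sum_{j\ne i}\delta_{X^j_t},
\]
where $\underline\alpha^{-i}$ lists the controls of her opponents.
A profile $\underline{\hat\alpha}\in\mathcal A^N$ is an (open-loop) \emph{Nash equilibrium} if
$J^i(\hat\alpha^i;\underline{\hat\alpha}^{-i})\le J^i(\alpha;\underline{\hat\alpha}^{-i})$ for all $i$ and all $\alpha\in\mathcal A$.

The link between these equilibria and mean field games was established by Lacker \cite{Lac} and Fischer \cite{Fis}, whose results also apply to approximate equilibria.
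For exact equilibria, rates of convergence and large deviation principles are derived from the Pontryagin forward-backward system, see \cite{CD,LauT,LuoT,JT,CJR}.
Because the noise is non-degenerate, this system has exactly one solution \cite{Del}, so there is a single candidate for an equilibrium.
The candidate is an equilibrium if the costs are convex in the player's own state and control, as in the displacement monotone setting of Jackson and Tangpi \cite{JT}.

Without convexity the maximum principle is only a necessary condition.
This matters already for periodic costs, which are convex only when they are constant in the state.
Cirant, Jackson and Redaelli \cite{CJR} point out that they have to assume existence in order to identify the candidate with an equilibrium.
Daudin, Jackson and Seeger \cite[Remark 1.2]{DJS} leave the same question open and note that the gap is typical of the literature.
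One might expect it to close for large $N$, since each player then has weight $1/(N-1)$ and faces an almost exogenous environment.
Non-existence is known for two-player linear-quadratic games \cite{SY}, but these examples say nothing about that expectation.

We show that the expectation is correct when the mean field game is regular, and false in general.
Theorem \ref{thm:ex} gives existence and uniqueness for all large $N$, with no convexity in the state, when the master equation has a classical solution with bounded derivatives.
Theorem \ref{thm:nonex} gives a smooth game that has no equilibrium for any large $N$.
To our knowledge both statements are new.
They are presented in Section \ref{sec:main} and proved in Sections \ref{sec:ex} and \ref{sec:nonex}.

\section{Setting and main results}\label{sec:main}

We write $\cP_2(\RR^d)$ for the probability measures with finite second moment, and $\langle\varphi,m\rangle:=\int\varphi\,dm$.
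Continuity in $m$ refers to the $2$-Wasserstein distance.
Lipschitz continuity in $m$ refers to
\[
\mathbf d(m,m'):=\sup\{\langle\varphi,m-m'\rangle:\ |\varphi|\le1,\ \mathrm{Lip}(\varphi)\le1\}.
\]
Note that $\mathbf d(m^i_t,m^j_t)\le2/(N-1)$, wherever the players are.
The Lions derivatives of a function $U$ are $D_mU(\cdot,m,v)$ and $D^2_{mm}U(\cdot,m,v,v')$, see \cite{CDLL,CD}.
The class $C_b^\infty$ consists of the bounded smooth functions whose derivatives are all bounded.
The constants $c,C>0$ may vary from one occurrence to the next and are independent of $N$.

The Lagrangian $L$ is continuous and convex in the control, and its Hamiltonian is
\[
H(x,p,m):=\sup_{a\in\RR^d}\{-a\cdot p-L(x,a,m)\}.
\]
The following conditions are in force throughout.
\begin{enumerate}[label=(A\arabic*),leftmargin=30pt]
\item\label{a1} $H$ is continuous, and of class $C^3$ in $(x,p)$. For some $C_0>0$,
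\[
C_0^{-1}I\le D^2_{pp}H\le C_0I,\qquad |D_xH|\le C_0(1+|p|),\qquad |H(0,0,m)|\le C_0 .
\]
On each set $\{|p|\le r\}$, the derivatives of $H$ in $(x,p)$ of orders one to three are bounded, and those of order one are Lipschitz in $m$.
\item\label{a2} $G$ is continuous, $G(0,\cdot)$ is bounded, and $D_xG$ is bounded and Lipschitz in $(x,m)$.
\end{enumerate}
For the existence result we add a condition on the limiting game.
\begin{enumerate}[label=(A\arabic*),leftmargin=30pt,start=3]
\item\label{a3} There is a function $U$ on $[0,T]\times\RR^d\times\cP_2(\RR^d)$ with $U(T,\cdot,\cdot)=G$ that solves the master equation
\begin{equation}\label{eq:master}
\begin{aligned}
&\partial_tU+\tfrac{1+\sigma_0^2}2\Delta_xU-H(x,V,m)-\int D_mU(t,x,m,v)\cdot D_pH\big(v,V(t,v,m),m\big)\,m(dv)\\
&\quad+\int\Big(\tfrac{1+\sigma_0^2}2\,\mathrm{div}_v+\sigma_0^2\,\mathrm{div}_x\Big)D_mU\,m(dv)+\tfrac{\sigma_0^2}2\iint\tr D^2_{mm}U\,m(dv)m(dv')=0,
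\end{aligned}
\end{equation}
where $V:=D_xU$.
The functions $U$, $\partial_tU$, $D_mU$, $D_vD_mU$ and $D^2_{mm}U$ are jointly continuous and bounded on $\{x=0\}$.
Their $x$-derivatives of orders one to three exist and are jointly continuous and bounded.
Finally, $V$ is Lipschitz in $m$, uniformly in $(t,x)$.
\end{enumerate}

\begin{theorem}\label{thm:ex}
Assume \ref{a1}--\ref{a3}.
There are $N_0,c,C$, independent of the filtration and of the initial states, such that for $N\ge N_0$ the game has exactly one Nash equilibrium $\underline{\hat\alpha}$.
For every $i$, it satisfies
\begin{equation}\label{eq:close}
\big|\hat\alpha^i_t+D_pH\big(X^i_t,V(t,X^i_t,m^i_t),m^i_t\big)\big|\le C/N\qquad dt\otimes\PP\text{-a.e.},
\end{equation}
and for every $\alpha\in\mathcal A$,
\begin{equation}\label{eq:gap}
J^i(\alpha;\underline{\hat\alpha}^{-i})-J^i(\hat\alpha^i;\underline{\hat\alpha}^{-i})\ge c\,\EE\int_0^T|\alpha_t-\hat\alpha^i_t|^2dt .
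\end{equation}
\end{theorem}

No restriction is placed on the horizon or the dimension.
In Section \ref{sec:example} we apply the theorem to monotone games on the torus.
Our second result shows that \ref{a3} cannot be omitted, even for the simplest Lagrangian.

\begin{theorem}\label{thm:nonex}
Let $d\ge1$, $T>0$, $\sigma_0=0$ and $L(x,a,m)=\frac12|a|^2$.
There are an integer $N_0$ and a terminal cost
\[
G(x,m)=\sum_{k=1}^4a_k(x)\,\Phi_k\big(\langle\varphi_1,m\rangle,\dots,\langle\varphi_5,m\rangle\big),
\qquad Da_k,\ \Phi_k,\ \varphi_j\in C_b^\infty,
\]
such that the game has no Nash equilibrium for any $N\ge N_0$, whatever the filtration and the initial states.
\end{theorem}

This game satisfies \ref{a1} and \ref{a2}, so its Pontryagin system is uniquely solvable for every $N$.
Moving one player changes the marginal terminal cost $D_xG$ of any other player by at most $C/N$.
Since the filtration is arbitrary, a public randomization device does not restore existence.

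The proof of Theorem \ref{thm:ex} evaluates the solution of the master equation along the $N$-player system.
This idea is due to Cardaliaguet, Delarue, Lasry and Lions \cite{CDLL}, and it is applied to open-loop equilibria in \cite[Vol.~II, Chapter 6]{CD}.
Delarue, Lacker and Ramanan \cite{DLR} used it to obtain estimates at the exponential scale.
Luo and Tangpi \cite{LuoT} compare the adjoint processes with the master field in the essential supremum norm, for short horizons or strongly dissipative drifts, in order to transfer a large deviation principle.
Lemma \ref{lem:q} is a bound of the same type, and we use it for a different purpose.
An error that is \emph{almost surely} of order $1/N$ can be absorbed into the classical verification argument, which then gives exact optimality.

The mechanism behind Theorem \ref{thm:nonex} is informally as follows.
With positive probability the population splits into two large groups and one isolated player.
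Put $\eps\approx2/N$.
The locations of the two groups form a complex number $z$ with $dz=-u\,dt+\sqrt\eps\,dB$, where $u$ is a martingale.
We choose $G$ so that
\[
u_t\approx-\frac{z_t}{t-t_1+\ii\eps\theta}.
\]
Here $t_1<T$ is a fixed time, and $\theta$ is a function of the position of the isolated player, who enters with her natural weight $1/N$.
The near-singularity at $t_1$ amplifies the noise, and
\[
\EE|u_T|^2\approx\int_\RR\frac{2\eps\,ds}{s^2+\eps^2\theta^2}=\frac{2\pi}\theta .
\]
Thus the crowd keeps a record, of order one, of where that player was.
It is known that few players can be pivotal at once \cite{AS}, but here one is enough.
Her cost makes her want to be away from the recorded position.
When she deviates the record does not move, because the other controls are open-loop, and so she always gains by deviating.
To make this rigorous for bounded $D_xG$, we use a skew-symmetric version of the monotonicity method of Peng and Wu \cite{PW}.

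\section{Existence of equilibria for regular games}\label{sec:ex}

We first recall the necessary conditions.
The Pontryagin system consists of the equations, for $i=1,\dots,N$,
\begin{equation}\label{eq:pmp}
\begin{cases}
dX^i_t=-D_pH(X^i_t,Y^i_t,m^i_t)\,dt+dW^i_t+\sigma_0\,dW^0_t,\\[2pt]
Y^i_t=\EE\Big[D_xG(X^i_T,m^i_T)-\displaystyle\int_t^TD_xH(X^i_s,Y^i_s,m^i_s)\,ds\,\Big|\,\cF_t\Big].
\end{cases}
\end{equation}
The next lemma is standard.

\begin{lemma}\label{lem:pmp}
Assume \ref{a1}--\ref{a2} and let $N\ge2$.
The system \eqref{eq:pmp} has exactly one square integrable solution, and $|Y^i|\le C$.
If a Nash equilibrium exists, it is given by $\hat\alpha^i=-D_pH(X^i,Y^i,m^i)$.
\end{lemma}

\begin{proof}
By \ref{a1}, $L$ is differentiable in $(x,a)$ with $|D_xL|+|D_aL|\le C(1+|a|)$.
Moreover, $p=-D_aL$ is equivalent to $a=-D_pH$, and in that case $D_xL=-D_xH$.
A deviation of player $i$ leaves $m^i$ unchanged.
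Differentiating $J^i$ at an equilibrium therefore gives
\[
D_aL+\EE\Big[D_xG+\int_t^TD_xL\,ds\,\Big|\,\cF_t\Big]=0,
\]
which yields \eqref{eq:pmp}.

The bound on $Y^i$ follows from $|D_xH|\le C_0(1+|p|)$ and Gronwall's lemma.
It is unchanged if the argument $p$ is projected onto a large ball, so we may assume that the coefficients are bounded and Lipschitz.
For such coefficients and a constant non-degenerate diffusion matrix, Delarue \cite{Del} gives a function $v$, Lipschitz in space uniformly in time, with the following property.
From any initial time and state there is a solution with $Y_t=v(t,X_t)$.

On a short interval, the usual contraction argument gives uniqueness in any filtration.
Applying it backward in time with the terminal conditions $v(t,\cdot)$ shows that every solution satisfies $Y_t=v(t,X_t)$.
Hence the solution is unique.
\end{proof}

\subsection{Verification for large $N$: Proof of Theorem \ref{thm:ex}}

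Let $(X,Y)$ solve \eqref{eq:pmp}, and put
\[
\hat\alpha^j:=-D_pH(X^j,Y^j,m^j),\qquad q^j_t:=Y^j_t-V(t,X^j_t,m^j_t).
\]
Fix a player $i$.
We omit the arguments $t$ and $m^i_t$, so that, for instance, $V(y)$ means $V(t,y,m^i_t)$.
Define the random functions
\begin{align*}
R_t(y)&:=\frac1{N-1}\sum_{j\ne i}D_mU(y,X^j_t)\cdot\Big(\hat\alpha^j_t+D_pH\big(X^j_t,V(X^j_t)\big)\Big)
+\frac1{2(N-1)^2}\sum_{j\ne i}\tr D^2_{mm}U(y,X^j_t,X^j_t),\\
\Psi_t(y)&:=H\big(y,V(y)+q^i_t\big)-H\big(y,V(y)\big)-R_t(y).
\end{align*}
Let $w(t,y,(x^j)_{j\ne i}):=U\big(t,y,\frac1{N-1}\sum_{j\ne i}\delta_{x^j}\big)$.
By the chain rule for empirical measures \cite[Vol.~I, Chapter 5]{CD},
\[
D_{x^j}w=\frac{D_mU(y,x^j)}{N-1},\qquad
D^2_{x^jx^k}w=\mathbf 1_{\{j=k\}}\frac{D_vD_mU(y,x^j)}{N-1}+\frac{D^2_{mm}U(y,x^j,x^k)}{(N-1)^2}.
\]
Let $\mathcal L$ be the generator of $(W^j+\sigma_0W^0)_{1\le j\le N}$, with $y$ as the $i$-th variable.
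At $x^j=X^j_t$, the master equation \eqref{eq:master} becomes
\begin{equation}\label{eq:resid}
(\partial_t+\mathcal L)w+\sum_{j\ne i}\hat\alpha^j_t\cdot D_{x^j}w=H\big(y,V(y)\big)+R_t(y)\qquad\text{for all }y\in\RR^d .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
By Lemma \ref{lem:pmp}, no profile other than $\underline{\hat\alpha}$ can be an equilibrium.
The bound \eqref{eq:close} follows from Lemma \ref{lem:q} below.
It remains to prove \eqref{eq:gap}.

Let player $i$ use a control $\alpha\in\mathcal A$, with state $y_t$.
Set $\delta_t:=y_t-X^i_t$ and $p_t(y):=V(y)+q^i_t$.
Then $\dot\delta=\alpha-\hat\alpha^i$ and $p_t(X^i_t)=Y^i_t$.
Consider the process
\[
\Xi_t:=U(t,y_t,m^i_t)-U(t,X^i_t,m^i_t)+q^i_t\cdot\delta_t .
\]
It satisfies $\Xi_0=0$ and $\Xi_T=G(y_T,m^i_T)-G(X^i_T,m^i_T)$.
By It\^o's formula, \eqref{eq:resid} and Lemma \ref{lem:q}, its drift is
\begin{multline*}
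\Big[H\big(y_t,p_t(y_t)\big)+\alpha_t\cdot p_t(y_t)-\Psi_t(y_t)\Big]\\
-\Big[H(X^i_t,Y^i_t)+\hat\alpha^i_t\cdot Y^i_t-\Psi_t(X^i_t)\Big]+D\Psi_t(X^i_t)\cdot\delta_t .
\end{multline*}
Its local martingale part is a martingale, because $q^i$ is bounded and the derivatives of $U$ grow at most linearly in $x$.

Put $\beta_t:=\alpha_t+D_pH(y_t,p_t(y_t))$.
Since $D^2_{aa}L\ge C_0^{-1}I$, Legendre duality gives
\begin{align*}
L(y_t,\alpha_t)+\alpha_t\cdot p_t(y_t)+H\big(y_t,p_t(y_t)\big)&\ge\tfrac1{2C_0}|\beta_t|^2,\\
L(X^i_t,\hat\alpha^i_t)+\hat\alpha^i_t\cdot Y^i_t+H(X^i_t,Y^i_t)&=0 .
\end{align*}
Adding the running costs to $\Xi_T$ and using $|D^2\Psi_t|\le C/N$, we obtain
\begin{align*}
J^i(\alpha;\underline{\hat\alpha}^{-i})-J^i(\hat\alpha^i;\underline{\hat\alpha}^{-i})
&\ge\EE\int_0^T\Big(\tfrac1{2C_0}|\beta_t|^2-\big[\Psi_t(y_t)-\Psi_t(X^i_t)-D\Psi_t(X^i_t)\cdot\delta_t\big]\Big)dt\\
&\ge\EE\int_0^T\Big(\tfrac1{2C_0}|\beta_t|^2-\tfrac CN|\delta_t|^2\Big)dt .
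\end{align*}
The map $y\mapsto D_pH(y,p_t(y))$ is Lipschitz, uniformly in $(t,\omega)$ and $N$.
Hence $|\dot\delta_t|\le|\beta_t|+C|\delta_t|$, and Gronwall's lemma gives
\[
\int_0^T\big(|\delta_t|^2+|\dot\delta_t|^2\big)\,dt\le C\int_0^T|\beta_t|^2dt .
\]
This proves \eqref{eq:gap} for all large $N$.
\end{proof}

It remains to establish the almost sure estimate used above.

\begin{lemma}\label{lem:q}
Assume \ref{a1}--\ref{a3}.
Then $q^i_T=0$, the process $q^i_t-\int_0^tD\Psi_s(X^i_s)\,ds$ is a martingale, and almost surely
\[
|q^i_t|+\sup_{y\in\RR^d}\big(|D\Psi_t(y)|+|D^2\Psi_t(y)|\big)\le C/N .
\]
\end{lemma}

\begin{proof}
The terminal condition follows from $U(T,\cdot,\cdot)=G$.
The operator $\mathcal L$ commutes with $D_y$.
Differentiating \eqref{eq:resid} in $y$, we see that $V(t,X^i_t,m^i_t)$ has drift
\[
D_xH(X^i,V)+D_xV\big(D_pH(X^i,V)-D_pH(X^i,Y^i)\big)+DR_t(X^i),
\]
where $V$ and $D_xV$ are evaluated at $X^i$.
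The drift of $Y^i$ is $D_xH(X^i,Y^i)$.
The difference of the two drifts is exactly $D\Psi_t(X^i_t)$.

Let $Q_t:=\max_j\|q^j_t\|_{L^\infty}$, which is bounded because $Y$ and $V$ are.
Since $\mathbf d(m^i_t,m^j_t)\le2/(N-1)$, we have
\[
\big|\hat\alpha^j_t+D_pH\big(X^j_t,V(t,X^j_t,m^i_t),m^i_t\big)\big|\le C(Q_t+1/N).
\]
By \ref{a3}, it follows that $|DR_t|+|D^2R_t|\le C(Q_t+1/N)$.
The remaining part of $\Psi_t$ equals $\int_0^1D_pH(y,V(y)+sq^i_t)\cdot q^i_t\,ds$, and its first two derivatives in $y$ are bounded by $CQ_t$.
Therefore
\[
|D\Psi_t|+|D^2\Psi_t|\le C(Q_t+1/N)\qquad\text{and}\qquad Q_t\le C\int_t^T(Q_s+1/N)\,ds .
\]
Gronwall's lemma completes the proof.
\end{proof}

\subsection{Example: Monotone games on the torus}\label{sec:example}

Let $L(x,a,m)=\frac12|a|^2+F(x,m)$, where $F$ and $G$ are defined on $\mathbb T^d\times\cP(\mathbb T^d)$ and lifted periodically.
We call the data \emph{smooth} if $F$, $G$ and their first two linear derivatives in $m$ are $C^\infty$ in the space variables and Lipschitz in $m$, with values in every space $C^k$.
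We call them \emph{monotone} if, for all $m$ and $m'$,
\[
\langle F(\cdot,m)-F(\cdot,m'),m-m'\rangle\ge0\qquad\text{and}\qquad\langle G(\cdot,m)-G(\cdot,m'),m-m'\rangle\ge0 .
\]

\begin{corollary}
For smooth monotone data and any $d\ge1$, $T>0$ and $\sigma_0\ge0$, the game has exactly one Nash equilibrium for all large $N$.
\end{corollary}

\begin{proof}
Conditions \ref{a1} and \ref{a2} clearly hold.
We use the following result of \cite[Section 2.4]{CDLL}, after a linear change of time.
Suppose that $\tilde H(p)$ is smooth and Lipschitz with $0<D^2\tilde H\le CI$, and that $F,G$ are smooth and monotone.
Then the master equation with Hamiltonian $\tilde H(p)-F(x,m)$ has a classical solution $U$.
Moreover, $U$ and its first two linear derivatives in $m$ are continuous and bounded with values in every space $C^k$.

Let $r:=\|D_xG\|_\infty+T\|D_xF\|_\infty$, and choose $\tilde H$ equal to $\frac12|p|^2$ on $\{|p|\le r\}$.
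The function $U(t,\cdot,m)$ is the value of a control problem whose control cost does not depend on $x$, so $|D_xU|\le r$.
Thus $U$ solves \eqref{eq:master}, and the equation gives the required regularity of $\partial_tU$.
Hence \ref{a3} holds and Theorem \ref{thm:ex} applies.
\end{proof}

\section{Non-existence of equilibria: a game with one pivotal player}\label{sec:nonex}

It is enough to prove Theorem \ref{thm:nonex} for $d=1$.
Indeed, if $G$ involves only the first coordinates, then the first components of an equilibrium form an equilibrium of the one-dimensional game in the same filtration.

For $p,p'\in\CC$ we write
\[
p\cdot p':=\re(\bar pp'),\qquad p\times p':=\im(\bar pp').
\]
The product $\times$ is antisymmetric, and $p\times(\ii p')=p\cdot p'$.

\subsection{The terminal cost}

We fix the following functions once and for all.
\begin{itemize}
\item The functions $\kappa_1,\kappa_2,\kappa_3\in C_b^\infty(\RR;[0,1])$ have disjoint supports in $(0,\infty)$, and each equals $1$ on arbitrarily long intervals. We set $f_a(x):=\int_0^x\kappa_a$.
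\item The function $\Lambda\in C_b^\infty(\CC;\RR)$ satisfies $\Lambda(\bar\zeta)=-\Lambda(\zeta)$, and $\Lambda(\zeta)=\arg\zeta$ for $|\zeta-\frac12|\le\frac14$. We set $\Lambda_0:=\|D\Lambda\|_\infty^2$.
\item We let $\theta(x):=2\pi/(2+\cos x)$, so that $2\le\theta\le2\pi$ and $|\theta'|\le2\pi$.
\end{itemize}
Three parameters $R\ge1$, $\tau\in(0,T/4)$ and $\ell\ge1$ will be chosen later, in this order.
Let $\chi:\CC\to[0,1]$ be smooth, equal to $0$ for $|y|\le2R$ and to $1$ for $|y|\ge3R$.
Define
\[
g(y):=-(1-\chi(y))y+2\ii R\chi(y)\frac y{|y|},\qquad h(y):=(1-\chi(y))y+2R\chi(y)\frac y{|y|}.
\]
Both maps belong to $C_b^\infty$ and are bounded by $3R$.
For all $y\in\CC$ and $|b|\le R$,
\begin{equation}\label{eq:geom}
\begin{gathered}
(y-b)\times(g(y)+b)\ge R^2\chi(y),\\
|g(y)+h(y)|\le3R\chi(y),\qquad (y-h(y))\cdot h(y)\ge0 .
\end{gathered}
\end{equation}
The last two inequalities are immediate.
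For the first, note that
\[
(y-b)\times(g+b)=y\times g-b\times(y+g),
\]
where $y\times g=2R\chi|y|$ and $|y+g|\le\sqrt2\,\chi|y|$.
The left side is therefore at least $(2-\sqrt2)R\chi|y|\ge R^2\chi$.

We now set
\begin{gather*}
z(m):=\ell\Lambda\big(\langle\kappa_1e^{\ii\,\cdot/\ell},m\rangle\big)+\ii\ell\Lambda\big(\langle\kappa_2e^{\ii\,\cdot/\ell},m\rangle\big),\qquad
\eta(m):=2\langle\kappa_3\theta,m\rangle,\\
\gamma(z,\eta):=g(z/\tau)+\ii\sin(\eta/\tau)\,h(z/\tau).
\end{gather*}
With $z=z(m)$ and $\eta=\eta(m)$, the terminal cost is
\begin{multline}\label{eq:G}
G(x,m):=f_1(x)\re\gamma(z,\eta)+f_2(x)\im\gamma(z,\eta)\\
+\frac8T\,\kappa_3(x)\Big(2\big(|h(z/\tau)|^2-2\big)\cos x-\frac14\cos2x\Big).
\end{multline}
It has the form required in Theorem \ref{thm:nonex}.
Moreover $|\partial_xG|\le\Gamma$, where $\Gamma$ depends on $T$ and $R$ but not on $\tau$ or $\ell$.
We always take $\ell\ge4(2\sqrt T+1+\Gamma T)$.

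From here on, $C$ may depend on $T,R,\tau$ but \emph{not on $\ell$}.
The symbols $O(\cdot)$ and $o(1)$ refer to $N\to\infty$.
They may depend on $\ell$, but not on the filtration, the initial states or the equilibrium.

\subsection{Failure of the second order condition: Proof of Theorem \ref{thm:nonex}}

Suppose that the $N$-player game has a Nash equilibrium.
By Lemma \ref{lem:pmp},
\[
\hat\alpha^j=-Y^j,\qquad Y^j_t=\EE\big[\partial_xG(X^j_T,m^j_T)\,\big|\,\cF_t\big],\qquad|Y^j|\le\Gamma .
\]
Put
\[
n:=\Big\lfloor\frac{N-1}2\Big\rfloor,\qquad\eps:=\frac1n,\qquad t_0:=\frac T2,\qquad t_*:=T-2\tau,\qquad t_1:=T-\tau .
\]
The two groups are $I_1:=\{1,\dots,n\}$ and $I_2:=\{n+1,\dots,2n\}$, and the isolated player is player $N$.
For $a=1,2,3$, choose $c_a\in2\pi\ell\mathbb Z$ such that $\kappa_a=1$ on $[c_a-N,c_a+N]$.
Define
\[
\xi^j:=X^j-c_a\quad\text{for }j\in I_a,\qquad \xi^N:=X^N-c_3 .
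\]
If $N$ is even there is one spare player, and we put $\xi^{N-1}:=X^{N-1}+N$.

Since the drifts are bounded, Girsanov's theorem shows that the event
\[
\mathcal E:=\big\{|\xi^j_{t_0}|<\eps^2\text{ for all }j\big\}\in\cF_{t_0}
\]
has positive probability.
\emph{All probabilities and expectations below are taken under $\PP(\,\cdot\,|\,\mathcal E)$}, and $\|\cdot\|_p$ denotes the corresponding norm.
Martingales on $[t_0,T]$ remain martingales under this measure.
Let $w^j:=W^j_T-W^j_{t_0}$ and
\[
\Omega_N:=\big\{|\xi^j_T|<N\text{ for all }j\big\}\cap\Big\{\eps\sum_{j\in I_a}|w^j|\le2\sqrt T\text{ for }a=1,2\Big\}.
\]
By Gaussian concentration, the complement of $\Omega_N$ has probability $O(e^{-cN})$.
Finally, set
\[
y:=z(m^N_T)/\tau,\qquad X_*:=X^N_{t_*},\qquad\theta_*:=\theta(X_*),\qquad\theta_T:=\theta(X^N_T),
\]
and note that
\[
\|X^N_T-X_*\|_2\le\omega:=2\Gamma\tau+\sqrt{2\tau}.
\]

\begin{proof}[Proof of Theorem \ref{thm:nonex}]
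For $s\in\RR$, let player $N$ add $s\mathbf 1_{\mathcal E}\mathbf 1_{[t_0,T]}$ to her control.
Her cost is minimal at $s=0$, so its second derivative there is non-negative.
This means that
\begin{equation}\label{eq:second}
\EE\big[\partial^2_{xx}G(X^N_T,m^N_T)\big]\ge-\frac2T .
\end{equation}
On $\Omega_N$ we have $\partial^2_{xx}G(X^N_T,m^N_T)=\frac8TZ$, where
\[
Z:=\cos2X^N_T-2\big(|h(y)|^2-2\big)\cos X^N_T .
\]
Lemma \ref{lem:record} below provides a complex random variable $b^0$ such that
\begin{align}
\|h(y)-b^0\|_2&\le2\psi(R)+\pi R\omega+C/\ell+o(1),\label{eq:rec1}\\
\big\|\EE\big[|b^0|^2\,\big|\,\cF_{t_*}\big]-2-\cos X_*\big\|_1&\le C/\ell+o(1).\label{eq:rec2}
\end{align}
Here $\psi$ depends only on $\Lambda_0$, and $\psi(R)\to0$ as $R\to\infty$.

Choose $R$ so that $2\psi(R)\le\frac1{100}$.
Then choose $\tau$ so that $20R^2\omega\le\frac1{100}$.
Then choose $\ell$ so that both terms $C/\ell$ are at most $\frac1{100}$.
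For large $N$ we get $\|h(y)-b^0\|_2\le\frac1{30}$ and $\|b^0\|_2\le2$, and hence
\[
\big\||h(y)|^2-|b^0|^2\big\|_1\le0.14 .
\]
In the definition of $Z$ we make three replacements.
We first replace $X^N_T$ by $X_*$, then $|h(y)|^2$ by $|b^0|^2$, and then $|b^0|^2$ by $2+\cos X_*$, using \eqref{eq:rec2}.
This gives
\[
\EE[Z]\le\EE\big[\cos2X_*-2\cos^2X_*\big]+20R^2\omega+0.28+0.02+o(1)\le-0.69+o(1),
\]
because $\cos2x-2\cos^2x=-1$.
The functions $\partial^2_{xx}G$ and $Z$ are bounded, so the complement of $\Omega_N$ contributes $o(1)$.
For all large $N$, the left side of \eqref{eq:second} is therefore at most $-4/T$.
This is a contradiction.
\end{proof}

\subsection{The crowd records the isolated player}

It remains to prove \eqref{eq:rec1} and \eqref{eq:rec2}.
We first reduce the motion of the two groups to one complex equation.
Let
\[
u^a:=\eps\sum_{j\in I_a}Y^j,\qquad u:=u^1+\ii u^2 .
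\]
The process $u$ is a bounded martingale.

\begin{lemma}\label{lem:reduce}
There is a continuous martingale $M=M^1+\ii M^2$ on $[t_0,T]$, with $M_{t_0}=0$, such that
\begin{align}
\tau y&=M_T-\int_{t_0}^Tu_t\,dt+\rho_1,&\|\rho_1\|_2&\le\eps\big(C/\ell+o(1)\big),\label{eq:fwd}\\
u_T&=g(y)+\ii\frac{\eps\theta_T}\tau h(y)+\rho_2,&\|\rho_2\|_2&=O(\eps^2).\label{eq:term}
\end{align}
Moreover $\langle M^1,M^2\rangle=0$ and $d\langle M^a\rangle_t=\eps s^a_t\,dt$, where
\[
0\le s^a_t\le\Lambda_0,\qquad\sup_t\|s^a_t-1\|_1\le C/\ell+o(1).
\]
\end{lemma}

\begin{proof}
For $\xi\in\RR^n$, put
\[
e_j:=e^{\ii\xi_j/\ell},\qquad S:=\sum_je_j,\qquad[\xi]:=\eps\sum_j|\xi_j|,\qquad\Theta(\xi):=\ell\Lambda\Big(\frac S{N-1}\Big).
\]
The function $\Theta$ is odd, and $|\partial_j\Theta|\le\eps\sqrt{\Lambda_0}$ everywhere.
On the convex set $\mathcal K:=\{[\xi]\le\ell/4\}$ we have $|S-n|\le n/4$.
For large $N$ and $\xi\in\mathcal K$, the points $S/(N-1)$ and $(S-e_j)/(N-1)$ thus lie in the disc where $\Lambda=\arg$.
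Consequently, on $\mathcal K$,
\begin{equation}\label{eq:Theta}
\partial_j\Theta=\re\frac{e_j}S,\qquad\sum_j\partial_j\Theta=1,\qquad\Big|\frac{e_j}S-\eps\Big|\le\frac{2\eps}\ell\big(|\xi_j|+[\xi]\big).
\end{equation}
Similarly, $\ell\Lambda\big(\frac{S-e_j}{N-1}\big)=\Theta(\xi)-d_j+O(\eps^2)$ on $\mathcal K$, where $d_j:=\ell\im(e_j/S)$.
These corrections satisfy
\begin{equation}\label{eq:dj}
\sum_jd_j=0,\qquad d_j=O(\eps),\qquad|d_j|\le2\eps\big(|\xi_j|+[\xi]\big).
\end{equation}
The random variables in \eqref{eq:fwd} and \eqref{eq:term} are all $O(1)$, so the complement of $\Omega_N$ is negligible.

\emph{The terminal condition.}
Write $\xi^{(a)}:=(\xi^j_T)_{j\in I_a}$.
On $\Omega_N$ these vectors belong to $\mathcal K$, and
\[
\tau y=\Theta(\xi^{(1)})+\ii\Theta(\xi^{(2)}).
\]
On the same event, for $j\in I_1$,
\begin{gather*}
Y^j_T=\re\gamma\big(z(m^j_T),\eta(m^j_T)\big),\\
z(m^j_T)=\tau y-d_j+O(\eps^2),\qquad\eta(m^j_T)=\frac{2\theta_T}{N-1}=\eps\theta_T+O(\eps^2).
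\end{gather*}
The same holds for $j\in I_2$, with $\im\gamma$ and $\ii d_j$ in place of $\re\gamma$ and $d_j$.
We expand $\gamma$ around $(\tau y,\eps\theta_T)$ and average over each group.
The terms linear in $d_j$ cancel by \eqref{eq:dj}, and \eqref{eq:term} follows.

The same expansion gives $|Y^j_T-u^a_T|\le C|d_j|+O(\eps^2)$ on $\Omega_N$ for $j\in I_a$.
Since $\|\xi^j_T\|_4\le C$ and $Y^j-u^a$ is a martingale,
\begin{equation}\label{eq:spread}
\sup_{t\in[t_0,T]}\|Y^j_t-u^a_t\|_4\le\eps\big(C+o(1)\big).
\end{equation}

\emph{The noise.}
Let $w^{(a)}:=(w^j)_{j\in I_a}$ and $M^a_t:=\EE[\Theta(w^{(a)})\,|\,\cF_t]$.
Since $\Theta$ is odd, $M^a_{t_0}=0$.
By It\^o's formula,
\[
dM^a_t=\sum_{j\in I_a}\mu^j_t\,dW^j_t,\qquad\mu^j_t:=\EE\big[\partial_j\Theta(w^{(a)})\,\big|\,\cF_t\big].
\]
We have $|n\mu^j_t|\le\sqrt{\Lambda_0}$.
Since $w^{(a)}\in\mathcal K$ on $\Omega_N$, \eqref{eq:Theta} also gives $\|n\mu^j_t-1\|_2\le C/\ell+o(1)$.
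The claims on the brackets follow, with $s^a_t=\eps\sum_{j\in I_a}(n\mu^j_t)^2$.

\emph{The forward equation.}
For $j\in I_a$, let $\delta^j:=\xi^j_{t_0}-\int_{t_0}^T(Y^j_t-u^a_t)\,dt$.
Then
\[
\xi^j_T=w^j+\delta^j-\int_{t_0}^Tu^a_t\,dt,\qquad\Big|\eps\sum_{j\in I_a}\delta^j\Big|\le\eps^2,\qquad|\delta^j|\le1+\Gamma T .
\]
On $\Omega_N$, the vectors $w^{(a)}$ and $w^{(a)}+\delta$ belong to $\mathcal K$.
The second identity in \eqref{eq:Theta} yields
\[
\Theta(\xi^{(a)})=\Theta(w^{(a)}+\delta)-\int_{t_0}^Tu^a_t\,dt .
\]
The inequality in \eqref{eq:Theta} yields
\[
\big|\Theta(w^{(a)}+\delta)-\Theta(w^{(a)})\big|\le\eps^2+\frac{2\eps}\ell\sum_{j\in I_a}\big(|w^j|+|\delta^j|+[w^{(a)}]+[\delta]\big)|\delta^j| .
\]
By \eqref{eq:spread}, $\|\delta^j\|_4\le\eps(C+o(1))$.
H\"older's inequality now gives \eqref{eq:fwd}.
\end{proof}

We next compare $u$ with an explicit martingale.
Let
\[
K^0_t:=-\frac1{t-t_1+\ii\eps\theta_*\mathbf 1_{\{t\ge t_*\}}},\qquad b^0:=-\int_{t_0}^TK^0_t\,dM_t .
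\]

\begin{lemma}\label{lem:record}
The random variable $b^0$ satisfies \eqref{eq:rec1} and \eqref{eq:rec2}.
\end{lemma}

\begin{proof}
\emph{Step 1: the conditional variance.}
The part of $b^0$ accumulated before $t_*$ has second moment at most $2\Lambda_0\eps/\tau$.
The remaining part has conditional second moment
\[
\EE\bigg[\int_{t_*}^T\frac{\eps(s^1_t+s^2_t)}{(t-t_1)^2+\eps^2\theta_*^2}\,dt\,\bigg|\,\cF_{t_*}\bigg].
\]
Since $\theta_*\ge2$, replacing $s^1$ and $s^2$ by $1$ causes an error of at most $C/\ell+o(1)$ in $L^1$.
The integral then equals
\[
\frac4{\theta_*}\arctan\frac\tau{\eps\theta_*}=\frac{2\pi}{\theta_*}+o(1)=2+\cos X_*+o(1).
\]
This proves \eqref{eq:rec2}.

\emph{Step 2: a bounded test martingale.}
To use \eqref{eq:geom} we need a version of $b^0$ that is bounded by $R$.
Assume that $\eps<\tau$.
Partition $[t_0,T]$ by intersecting it with the intervals
\[
\Delta_0:=\{|t-t_1|<\eps\},\qquad\Delta_{\pm k}:=\{2^{k-1}\eps\le\pm(t-t_1)<2^k\eps\},\quad k\ge1 .
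\]
For every $k\in\mathbb Z$,
\[
|\Delta_k|\le2^{|k|+1}\eps,\qquad\eps\int_{\Delta_k}|K^0_t|^2dt\le2^{1-|k|}.
\]
On each $\Delta_k$, we stop the increment of $\int K^0dM$ as soon as its modulus reaches $R\,2^{-|k|/4}/12$.
We restart it at the beginning of the next interval.
Let $\mathcal S$ be the random set of times during which it is stopped, and put
\[
K:=K^0\mathbf 1_{\mathcal S^c},\qquad v_t:=\int_{t_0}^tK_s\,dM_s,\qquad b:=-v_T .
\]
Since $\sum_{k\in\mathbb Z}2^{-|k|/4}<12$, we have $|b|\le R$.

On $\Delta_k$, the real and imaginary parts of the increment have quadratic variation at most $\Lambda_02^{1-|k|}$.
By the exponential martingale inequality, a stop occurs in $\Delta_k$ with probability at most $4\exp(-cR^22^{|k|/2})$, where $c$ depends only on $\Lambda_0$.
Set
\[
\psi(R)^2:=16\Lambda_0\sum_{k\in\mathbb Z}2^{|k|}\exp\big(-cR^22^{|k|/2}\big),
\]
which tends to $0$ as $R\to\infty$.
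It\^o's isometry gives
\begin{equation}\label{eq:stop}
\|b-b^0\|_2\le\psi(R),\qquad\Big\|\int_{t_0}^T\mathbf 1_{\mathcal S}\,dM\Big\|_2\le\eps\,\psi(R).
\end{equation}

\emph{Step 3: an orthogonality relation.}
Since $u-v$ is a martingale,
\[
\EE[(u_t-v_t)\times(u_T-v_T)]=\EE[(u_t-v_t)\times(u_t-v_t)]=0\qquad\text{for every }t\in[t_0,T].
\]
Integration by parts gives $\int_{t_0}^Tv_t\,dt=-\tau b-\int_{t_0}^T(t-t_1)K_t\,dM_t$.
Together with \eqref{eq:fwd}, this shows that
\[
-\int_{t_0}^T(u_t-v_t)\,dt=\tau(y-b)-r,\qquad r:=\rho_1+\int_{t_0}^T\big(1+(t-t_1)K_t\big)\,dM_t .
\]
Hence
\begin{equation}\label{eq:orth}
\EE\big[\big(\tau(y-b)-r\big)\times(u_T+b)\big]=0 .
\end{equation}
By the choice of $K^0$, we have $r=\ii\eps\theta_*b+\eps e$, where
\[
\eps e=\rho_1+\ii\eps\theta_*v_{t_*}+\int_{t_0}^T\mathbf 1_{\mathcal S}\,dM .
\]
Since $\|v_{t_*}\|_2^2\le2\Lambda_0\eps/\tau$, the bounds \eqref{eq:fwd} and \eqref{eq:stop} give
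\begin{equation}\label{eq:e}
\|e\|_2\le\psi(R)+C/\ell+o(1),\qquad\|r\|_2=O(\eps).
\end{equation}

\emph{Step 4: coercivity.}
We write $g,h,\chi$ for the values of these functions at $y$, and recall that $y=O(1)$.
By \eqref{eq:term} and \eqref{eq:geom},
\begin{align*}
\EE\big[\tau(y-b)\times(u_T+b)\big]&=\EE\big[\tau(y-b)\times(g+b)+\eps\theta_T(y-b)\cdot h\big]+O(\eps^2)\\
&\ge\EE\big[\tau R^2\chi+\eps\theta_T(h-b)\cdot h\big]+O(\eps^2).
\end{align*}
Next, $u_T+b$ differs from $-(h-b)+(g+h)$ by $O(\eps)$ in $L^2$.
Using \eqref{eq:geom} and \eqref{eq:e}, we get
\[
\EE\big[-r\times(u_T+b)\big]\ge\EE\big[-\eps\theta_*(h-b)\cdot b+\eps\,e\times(h-b)-3R\chi|r|\big]+O(\eps^2).
\]
By \eqref{eq:orth}, the left sides of these two estimates add up to zero.
Since $\chi\ge\chi^2$,
\[
\tau R^2\chi-3R\chi|r|\ge-\frac9{4\tau}|r|^2,
\]
and the right side has expectation $O(\eps^2)$.
We also have
\[
\theta_T(h-b)\cdot h-\theta_*(h-b)\cdot b=\theta_T|h-b|^2+(\theta_T-\theta_*)(h-b)\cdot b .
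\]
Adding the two estimates, dividing by $\eps$ and using $\theta_T\ge2$, we arrive at
\[
2\|h-b\|_2^2\le\big(R\|\theta_T-\theta_*\|_2+\|e\|_2\big)\|h-b\|_2+O(\eps).
\]
As $\|\theta_T-\theta_*\|_2\le2\pi\omega$, it follows that
\[
\|h-b\|_2\le\pi R\omega+\tfrac12\|e\|_2+o(1).
\]
Combining this with \eqref{eq:stop} and \eqref{eq:e} proves \eqref{eq:rec1}.
\end{proof}

We end with some comments on the scope of the counterexample.

\begin{remark}
\begin{itemize}
\item[(i)] By Theorem \ref{thm:ex}, the master equation associated with \eqref{eq:G} has no solution satisfying \ref{a3}.
\item[(ii)] The supports of $\kappa_1,\kappa_2,\kappa_3$ can be as remote and as sparse as we like.
Thus $G$ can vanish on any prescribed bounded set, and $\sup_m|G(x,m)|$ can grow arbitrarily slowly in $x$.
The construction does need an unbounded state space and an unbounded $G$, and it does not cover bounded or periodic costs.
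\item[(iii)] The event $\mathcal E$ is rare, and the gain from the deviation is correspondingly small.
Theorem \ref{thm:nonex} therefore does not conflict with the limit theory for approximate equilibria in \cite{Lac,Fis}.
It shows that, in the absence of a structural condition, a limit theorem stated for exact equilibria can be vacuous.
\end{itemize}
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} N.~I. Al-Najjar and R.~Smorodinsky. Pivotal players and the characterization of influence. \emph{J. Econom. Theory}, 92, 2000.

\bibitem{CDLL} P.~Cardaliaguet, F.~Delarue, J.-M. Lasry and P.-L. Lions. \emph{The Master Equation and the Convergence Problem in Mean Field Games}. Princeton University Press, 2019.

\bibitem{CD} R.~Carmona and F.~Delarue. \emph{Probabilistic Theory of Mean Field Games with Applications I, II}. Springer, 2018.

\bibitem{CJR} M.~Cirant, J.~Jackson and D.~F. Redaelli. A non-asymptotic approach to monotone stochastic differential games with many players. Preprint arXiv:2505.01526, 2025.

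\bibitem{DJS} S.~Daudin, J.~Jackson and B.~Seeger. A selection principle for submodular potential mean field games. Preprint arXiv:2612.15559, 2026.

\bibitem{Del} F.~Delarue. On the existence and uniqueness of solutions to FBSDEs in a non-degenerate case. \emph{Stochastic Process. Appl.}, 99, 2002.

\bibitem{DLR} F.~Delarue, D.~Lacker and K.~Ramanan. From the master equation to mean field game limit theory: large deviations and concentration of measure. \emph{Ann. Probab.}, 48, 2020.

\bibitem{Fis} M.~Fischer. On the connection between symmetric $N$-player games and mean field games. \emph{Ann. Appl. Probab.}, 27, 2017.

\bibitem{JT} J.~Jackson and L.~Tangpi. Quantitative convergence for displacement monotone mean field games with controlled volatility. \emph{Math. Oper. Res.}, 49, 2024.

\bibitem{Lac} D.~Lacker. A general characterization of the mean field limit for stochastic differential games. \emph{Probab. Theory Related Fields}, 165, 2016.

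\bibitem{LauT} M.~Lauri\`ere and L.~Tangpi. Convergence of large population games to mean field games with interaction through the controls. \emph{SIAM J. Math. Anal.}, 54, 2022.

\bibitem{LuoT} P.~Luo and L.~Tangpi. Laplace principle for large population games with control interaction. Preprint, arXiv, 2021.

\bibitem{PW} S.~Peng and Z.~Wu. Fully coupled forward-backward stochastic differential equations and applications to optimal control. \emph{SIAM J. Control Optim.}, 37, 1999.

\bibitem{SY} J.~Sun and J.~Yong. Linear quadratic stochastic two-person nonzero-sum differential games: open-loop and closed-loop Nash equilibria. Preprint arXiv:1607.04526, 2016.

\end{thebibliography}

\end{document}
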